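\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Ess}{\mathcal{E}}
\newcommand{\Hilb}{\operatorname{Hilb}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\word}[1]{\textup{\texttt{#1}}}

\begin{document}
\pagestyle{plain}
\title{Kazhdan-Lusztig polynomials, $h$-polynomials and nested arcs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
L.~Li and A.~Yong proved that, for covexillary Schubert varieties, the Kazhdan-Lusztig polynomial $P_{v,w}(q)$ is bounded coefficient-wise by the $h$-polynomial $H_{v,w}(q)$ of the local ring, and that the two have the same degree. We give a short proof by placing a product of $q$-integers between them. The $h$-polynomial counts multisets of arcs with bounded nesting, and both assertions come from a single multiset of maximum size.
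\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}
Let $v\le w$ in Bruhat order on $S_n$, and let $e_v$ be the corresponding torus fixed point of the Schubert variety $X_w\subseteq GL_n/B$. Two polynomials measure the singularity at this point. The {\bf Kazhdan-Lusztig polynomial} $P_{v,w}(q)$ is the Poincar\'e polynomial of the local intersection cohomology \cite{KL}. The {\bf $h$-polynomial} $H_{v,w}(q)$ is defined by
\[
\Hilb({\rm gr}_{\mathfrak m_{e_v}}\mathcal O_{e_v,X_w},q)=\frac{H_{v,w}(q)}{(1-q)^{\dim X_w}}.
\]
Write $\preceq$ for coefficient-wise inequality. L.~Li and A.~Yong \cite[Theorem~1.2]{LY} proved that if $w$ is {\bf covexillary}, i.e., avoids $3412$, then
\begin{equation}\label{eqn:LY}
P_{v,w}(q)\preceq H_{v,w}(q)\qquad\text{and}\qquad \deg P_{v,w}(q)=\deg H_{v,w}(q).
\end{equation}

Their proof starts from A.~Lascoux's rule for covexillary $P_{v,w}(q)$ \cite{Lascoux} and from their own Gr\"obner degeneration of the tangent cone \cite{LY:degen}. They convert Lascoux's trees into \emph{drift configurations} and inject these into flagged tableaux by a recursive filling. To compare degrees, they characterize the image of the injection and show that an iterative procedure moves any tableau into it without lowering its weight.

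We compare each polynomial with a product of $q$-integers instead. The comparison with $P_{v,w}(q)$ is immediate, and the comparison with $H_{v,w}(q)$ needs only one explicit object. No Gr\"obner bases, tableaux or drift configurations enter. We use no result of \cite{LY} or \cite{LY:degen}. Apart from standard facts about Schubert varieties, our only input is the Grassmannian rule of A.~Lascoux and M.-P.~Sch\"utzenberger \cite{LS}, which is a special case of the rule assumed in \cite{LY}.

Several ingredients come from earlier work. The passage to Grassmannians is R.~Singh's graph embedding \cite{Singh}, whose proof we include; see also \cite{AIJK}. Our recursion for $h$-polynomials is a form of a known recursion in equivariant $K$-theory \cite{KK,Knutson}. We prove it by an isomorphism of ideals of the kind used in liaison theory; cf.\ \cite{KR,Neye}. J.~Rajchgot, C.~Robichaux and A.~Weigandt \cite{RRW} computed degrees of vexillary Grothendieck polynomials by summing sizes of largest antidiagonals, and Yong \cite{Yong} deduced a formula for $\deg H_{v,w}(q)$. The sets $A_t$ of Section~3.2 are such antidiagonals. In \cite{Yong}, however, the link to $P_{v,w}(q)$ is obtained by quoting (\ref{eqn:LY}).

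\subsection{Statements of the main theorems}
Consider words $\alpha=\alpha_1\cdots\alpha_N$ with $k$ {\bf openers} ``\word{(}'' and $N-k$ {\bf closers} ``\word{)}''. For $0\le x\le N$, the {\bf gap} $x$ is the place after the first $x$ letters, and $\alpha(x)$ is the number of openers before it.

An {\bf arc} of $\alpha$ is an interval $[i,j]$ such that $i<j$, $\alpha_i$ is an opener and $\alpha_j$ is a closer. It {\bf covers} the gaps $i\le x<j$. It is {\bf matched} if its ends are paired in the usual way, i.e., if the letters between them are correctly parenthesized. Matched arcs have distinct endpoints, and any two are nested or disjoint. The gap $x$ is a {\bf corner} if $[x,x+1]$ is an arc.

Given a second word $\beta$, define the {\bf capacities} of a gap $x$ and of an arc $a$ of $\alpha$ by
\[
c(x)=\beta(x)-\alpha(x),\qquad c(a)=\min\{c(x): a\text{ covers }x\}.
\]

We now attach words to permutations. For $u\in S_n$ and $0\le i,j\le n$, let
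\[
r^u(i,j)=\#\{h\le j: u(h)>n-i\}
\]
be the rank of the southwest $i\times j$ submatrix of its permutation matrix. The {\bf essential set} $\Ess(w)$ consists of those $(i,j)$ in
\[
D(w)=\{(i,j)\in[n]\times[n]: i<n+1-w(j),\ j<w^{-1}(n+1-i)\}
\]
for which $(i+1,j),(i,j+1)\notin D(w)$. We need two facts due to W.~Fulton \cite{Fulton}. First, $gB\in X_w$ if and only if the southwest $i\times j$ submatrix of $g$ has rank at most $r^w(i,j)$ for all $(i,j)$, and it suffices to check this on $\Ess(w)$. Second, if $w$ is covexillary, then $\Ess(w)$ lies on a lattice path $(i_x,j_x)_{0\le x\le 2n}$ from $(n,0)$ to $(0,n)$ with steps $(-1,0)$ and $(0,1)$. Fix such a path, and define words with $N=2n$ and $k=n$ by
\begin{equation}\label{eqn:words}
\alpha(x)=j_x-r^w(i_x,j_x),\qquad \beta(x)=j_x-r^v(i_x,j_x).
\end{equation}
Thus $c(x)=r^w(i_x,j_x)-r^v(i_x,j_x)$, which is nonnegative when $v\le w$.

Our main result contains (\ref{eqn:LY}).

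\begin{theorem}\label{thm:main}
If $v\le w$ and $w$ is covexillary, then
\[
P_{v,w}(q)\ \preceq\ \prod_{m}\bigl(1+q+\cdots+q^{c(m)}\bigr)\ \preceq\ H_{v,w}(q),
\]
where $m$ runs over the matched arcs of $\alpha$. All three polynomials have degree $\sum_m c(m)$.
\end{theorem}

The proof uses a description of $H_{v,w}(q)$ in the same language.

\begin{definition}
A {\bf nest} is a multiset of arcs that is totally ordered by inclusion. For a multiset $M$ of arcs of $\alpha$, let $\nu_x(M)\ge0$ be the largest size of a nest in $M$ whose arcs all cover the gap $x$. Call $M$ {\bf admissible} if
\begin{equation}\label{eqn:adm}
\nu_x(M)\le c(x)\quad\text{for every gap }x.
\end{equation}
All sizes are counted with multiplicity.
\end{definition}

\begin{theorem}\label{thm:H}
If $v\le w$ and $w$ is covexillary, then
\[
H_{v,w}(q)=\sum_{M\text{ admissible}}q^{|M|}.
\]
In particular, $0\preceq H_{v,w}(q)\preceq H_{v',w}(q)$ whenever $v'\le v$.
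\end{theorem}

The last assertion is due to Li and Yong, and the formula is equivalent to their tableau rule; see Section~4.

\begin{example}
Let $w=52341$ and $v=12345$, so that $\Ess(w)=\{(3,2),(2,3)\}$. One choice of path gives
\[
\alpha=\word{)))()()(((},\qquad \beta=\word{))(()())((}.
\]
The arcs of $\alpha$ are $[4,5]$, $[6,7]$ and $[4,7]$, each of capacity $1$. The first two are matched, so the product is $(1+q)^2$. They also form the only admissible multiset with more than one member, so $H_{v,w}(q)=1+3q+q^2$.\qed
\end{example}

\subsection{Organization and contents}
We prove Theorem~\ref{thm:H} in Section~2 and Theorem~\ref{thm:main} in Section~3. Section~4, which is not needed for either proof, recovers the tableau and drift rules of \cite{LY}. Section~5 determines when $P_{v,w}(q)=H_{v,w}(q)$.

\section{Hilbert series}

\subsection{Preliminaries}
Fix a basis $\varepsilon_1,\dots,\varepsilon_N$ of $\C^N$ and let $V_x=\langle\varepsilon_1,\dots,\varepsilon_x\rangle$. A word $\alpha$ indexes a point $e_\alpha=\langle\varepsilon_i:\alpha_i\text{ is an opener}\rangle$ of ${\rm Gr}_k(\C^N)$, a Pl\"ucker coordinate $p_\alpha$, and a Schubert variety
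\begin{equation}\label{eqn:schubert}
Y_\alpha=\{W:\dim(W\cap V_x)\ge\alpha(x)\text{ for every gap }x\}.
\end{equation}
We have $e_\beta\in Y_\alpha$ if and only if all $c(x)\ge0$. We use the following classical facts; see, e.g., \cite{Brion}. The variety $Y_\alpha$ is irreducible and normal, and its codimension is the number of arcs of $\alpha$. By the {\bf Pieri-Chevalley formula}, the divisor of $p_\alpha$ on $Y_\alpha$ is $\sum_\gamma Y_\gamma$, where $\gamma$ runs over the words obtained from $\alpha$ by changing one adjacent pair \word{)(} into \word{()}.

Let $P_{\beta,\alpha}$ and $H_{\beta,\alpha}$ be the local intersection cohomology polynomial and the $h$-polynomial of $Y_\alpha$ at $e_\beta$. Set both to $0$ if $e_\beta\notin Y_\alpha$. These invariants of a point on a variety are unchanged by passing to an open neighborhood, or by taking a product with a smooth variety.

\begin{lemma}[\cite{Singh}]\label{lemma:graph}
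For the words {\rm(\ref{eqn:words})}, $P_{v,w}=P_{\beta,\alpha}$ and $H_{v,w}=H_{\beta,\alpha}$.
\end{lemma}
\begin{proof}
Let $E_\bullet$ be the standard flag of $\C^n$, and order the basis of $\C^n\oplus\C^n$ so that $V_x=E_{j_x}\oplus E_{n-i_x}$. Sending $g$ to its graph $\Gamma_g=\{(y,gy)\}$ is an open embedding $GL_n\to{\rm Gr}_n(\C^{2n})$. The space $\Gamma_g\cap V_x$ is isomorphic to the kernel of the southwest $i_x\times j_x$ submatrix of $g$. Since the path contains $\Ess(w)$, we have $\Gamma_g\in Y_\alpha$ if and only if $gB\in X_w$.

Thus the preimage of $X_w$ in $GL_n$, which is locally $X_w\times B$, is an open subset of $Y_\alpha$. Finally, $\dim(\Gamma_v\cap V_x)=\beta(x)$ for all $x$. So the stabilizer of $V_\bullet$, which preserves $Y_\alpha$, moves $\Gamma_v$ to $e_\beta$.
\end{proof}

Read from left to right, $c$ weakly decreases across each opener of $\alpha$ and weakly increases across each closer. Consequently,
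\begin{equation}\label{eqn:corner}
\text{every arc $a$ covers a corner $x$ with $c(x)=c(a)$.}
\end{equation}
For $0<x<N$, let $s_x$ exchange the letters in positions $x$ and $x+1$ of a word. It also acts on $\C^N$ by exchanging $\varepsilon_x$ and $\varepsilon_{x+1}$.

\begin{lemma}\label{lemma:redundant}
Suppose $0<x<N$ is not a corner of $\alpha$. Then in each of {\rm(\ref{eqn:adm})} and {\rm(\ref{eqn:schubert})}, the condition at $x$ follows from the others. Moreover, $s_xY_\alpha=Y_\alpha$ and $H_{\beta,\alpha}=H_{s_x\beta,\alpha}$.
\end{lemma}
\begin{proof}
If $\alpha_{x+1}$ is an opener, put $y=x+1$. Otherwise $\alpha_x$ is a closer, and we put $y=x-1$. Every arc covering $x$ covers $y$, and $c(y)\le c(x)$. Likewise,
\[
\dim(W\cap V_y)-\alpha(y)\le\dim(W\cap V_x)-\alpha(x)
\]
for every $W$. So in both cases the condition at $y$ implies the one at $x$. The last claim follows because $s_x$ preserves every member of $V_\bullet$ except $V_x$, and sends $e_\beta$ to $e_{s_x\beta}$.
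\end{proof}

\subsection{A recursion}
The chart $U=\{p_\beta\neq0\}$ is an affine space with origin $e_\beta$. Rescaling all $\varepsilon_i\notin e_\beta$ by a common factor acts on $U$ by dilation. Hence a torus-stable closed subvariety meets $U$ in a cone, whose coordinate ring is the associated graded ring at $e_\beta$. (The cone is empty if the subvariety misses $e_\beta$.) The function $p_\gamma/p_\beta$ is homogeneous, and its degree is the number of positions where $\gamma$ has an opener and $\beta$ has a closer.

\begin{lemma}\label{lemma:recursion}
If $x$ is a corner of both $\alpha$ and $\beta$, and $s=s_x$, then
\[
H_{\beta,\alpha}=H_{s\beta,s\alpha}+qH_{s\beta,\alpha}.
\]
\end{lemma}
\begin{proof}
By Lemma~\ref{lemma:redundant}, $Z=Y_{s\alpha}$ is $s$-stable. It contains $Y_\alpha$ and $sY_\alpha$, so all three terms vanish unless $e_\beta\in Z$, which we now assume.

On $Z$ we have $\dv(p_{s\alpha})=Y_\alpha+D$ by the Pieri-Chevalley formula. Two occurrences of \word{)(} cannot overlap, so the word of each component of $D$ still has \word{)(} in positions $x,x+1$. Thus $sD=D$ by Lemma~\ref{lemma:redundant}, and applying $s$ gives $\dv(p_\alpha)=sY_\alpha+D$. Therefore $f=p_{s\alpha}/p_\alpha$ has divisor $Y_\alpha-sY_\alpha$. Since $x$ is a corner of $\beta$, the rational function $f$ is homogeneous of degree $1$.

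Let $I$ and $J$ be the ideals of $Y_\alpha$ and $sY_\alpha$ in $R=\C[Z\cap U]$. As $R$ is normal, $I=fJ$. Hence $\Hilb(I)=q\Hilb(J)$, that is,
\[
\Hilb(R/I)=(1-q)\Hilb(R)+q\Hilb(R/J).
\]
Now multiply by $(1-q)^{\dim Y_\alpha}$, and note that $s$ carries $(Z,e_\beta)$ to $(Z,e_{s\beta})$ and $(sY_\alpha,e_\beta)$ to $(Y_\alpha,e_{s\beta})$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:H}}
For arbitrary words $\alpha,\beta$, let $F_{\beta,\alpha}=\sum q^{|M|}$, summed over the admissible multisets. By Lemma~\ref{lemma:graph} it suffices to show $F_{\beta,\alpha}=H_{\beta,\alpha}$. We induct on the number of arcs of $\beta$.

If $\beta$ has no arcs, then all $c(x)\le0$. Either $\alpha=\beta$ and both sides are $1$, or some $c(x)<0$ and both sides are $0$.

Otherwise, let $x$ be a corner of $\beta$ and put $s=s_x$. The word $s\beta$ has one arc fewer. Replacing $\beta$ by $s\beta$ lowers $c(x)$ by one and affects no other gap. If $x$ is not a corner of $\alpha$, this changes neither side, by Lemma~\ref{lemma:redundant}. So suppose that $a=[x,x+1]$ is an arc of $\alpha$. We sort the admissible multisets into two kinds.

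\smallskip\noindent
\emph{Case 1: $M$ contains $a$.} The arc $a$ covers only $x$, and lies inside every arc covering $x$. Deleting one copy of $a$ therefore lowers $\nu_x$ by exactly one and changes no other $\nu_y$. These multisets contribute $qF_{s\beta,\alpha}$.

\smallskip\noindent
\emph{Case 2: $M$ does not contain $a$.} Applying $s$ to endpoints identifies the arcs of $\alpha$ other than $a$ with the arcs of $s\alpha$. This preserves inclusions and the covering of gaps $y\ne x$, and the pair $(s\beta,s\alpha)$ has the same gap capacities as $(\beta,\alpha)$. The condition at $x$ is redundant on both sides. For $s\alpha$ this is Lemma~\ref{lemma:redundant}. For $\alpha$, the innermost arc of a nest covering $x$ is not $a$, so the nest also covers $x-1$ or $x+1$, and $c(x\pm1)=c(x)$. These multisets contribute $F_{s\beta,s\alpha}$.

\smallskip
Thus $F$ satisfies the recursion of Lemma~\ref{lemma:recursion}, which completes the induction. Finally, $v'\le v$ implies $r^{v'}\le r^v$. So replacing $v$ by $v'$ keeps $\alpha$ and weakly increases every capacity.\qed

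\section{Kazhdan-Lusztig polynomials}

\subsection{The Lascoux-Sch\"utzenberger rule}
A {\bf labeling} assigns an integer $d(m)\ge0$ to each matched arc $m$ of $\alpha$, so that
\begin{itemize}
\item $d(m)\le d(m')$ whenever $m'\subseteq m$; and
\item $d([x,x+1])\le c(x)$ for each corner $x$.
\end{itemize}
Put $|d|=\sum_m d(m)$.

\begin{theorem}[{\cite[Th\'eor\`eme~7.8]{LS}}]\label{thm:LS}
If $e_\beta\in Y_\alpha$, then $P_{\beta,\alpha}=\sum_d q^{|d|}$, summed over all labelings.
\end{theorem}

In \cite{LS} the matched arcs are drawn as the edges of a tree. See \cite{Zelevinsky} for a geometric proof and \cite[Section~5]{BS} for a formulation with arcs.

\subsection{Proof of Theorem~\ref{thm:main}}
Write $\Pi$ for the product in the theorem. It is the sum of $q^{|d|}$ over all integer functions with $0\le d(m)\le c(m)$. For $t\ge1$, let $S_t$ be the set of matched arcs of capacity at least $t$. Then
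\[
\deg\Pi=\sum_m c(m)=\sum_{t\ge1}|S_t|.
\]

\noindent
\emph{Step 1: $P_{v,w}\preceq\Pi$, with equal degrees.} By (\ref{eqn:corner}), every labeling satisfies $d(m)\le c(m)$. Moreover, $d=c$ is itself a labeling. Now apply Lemma~\ref{lemma:graph} and Theorem~\ref{thm:LS}.

\medskip\noindent
\emph{Step 2: $\Pi\preceq H_{v,w}$.} Let $i_1<i_2<\cdots$ be the left endpoints of the arcs in $S_t$, and let $j_1<j_2<\cdots$ be the right endpoints. Pair them in order:
\[
A_t=\{[i_1,j_1],[i_2,j_2],\dots\}.
\]
(This is the familiar passage from a noncrossing matching to a nonnesting one.) Here $i_r<j_r$, because the $r$ arcs of $S_t$ ending at $j_1,\dots,j_r$ all begin before $j_r$. No arc of $A_t$ contains another. The number of arcs covering a gap is the number of left endpoints before it minus the number of right endpoints before it. So $A_t$ covers the same gaps as $S_t$, and these have capacity at least $t$.

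Let $M^*$ be the multiset sum $A_1+A_2+\cdots$. A nest covering $x$ takes at most one arc from each $A_t$, and none if $t>c(x)$. Hence $M^*$ is admissible, and so is each of its submultisets.

Exactly $c(m)$ members of $M^*$ begin at the opener of the matched arc $m$. Given integers $0\le d(m)\le c(m)$, keep $d(m)$ of them for each $m$. The result is an admissible multiset of size $|d|$ whose left endpoints determine $d$. By Theorem~\ref{thm:H}, $\Pi\preceq H_{v,w}$.

\medskip\noindent
\emph{Step 3: $\deg H_{v,w}\le\deg\Pi$.} Let $M$ be admissible. We split it into layers, as in the proof of Mirsky's theorem. Let $M_1$ consist of one copy of each inclusion-maximal arc of $M$, let $M_2$ be formed in the same way from what remains, and so on. Each arc of $M_t$ is innermost in a nest of size $t$, so it has capacity at least $t$. The arcs of $M_t$ have distinct endpoints, since two arcs sharing an endpoint are nested. It suffices to show $|M_t|\le|S_t|$.

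Cut $\alpha$ at every gap of capacity less than $t$. Each arc of $M_t$ lies within one piece, and $S_t$ consists of the matched arcs of the pieces. Suppose a piece has $\ell$ closers, of which $u$ are unmatched within the piece. Then it contains $\ell-u$ arcs of $S_t$. Its prefix ending at the last unmatched closer (empty if $u=0$) has $u$ more closers than openers. So $M_t$ leaves at least $u$ closers unused, and has at most $\ell-u$ arcs in the piece.

Thus $|M|=\sum_t|M_t|\le\sum_t|S_t|=\deg\Pi$. Together with Step~2, this gives $\deg H_{v,w}=\deg\Pi$.\qed

\begin{example}
The argument applies to any words with $e_\beta\in Y_\alpha$. Take
\[
\alpha=\word{)((()())(},\qquad\beta=\word{(((()()))}.
\]
All eleven arcs have capacity $1$. The matched arcs are $[3,8]$, $[4,5]$ and $[6,7]$, so $M^*=\{[3,5],[4,7],[6,8]\}$. The inequalities read
\[
1+2q+q^2+q^3\ \preceq\ (1+q)^3\ \preceq\ 1+11q+18q^2+4q^3,
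\]
and the middle term counts the subsets of $M^*$.\qed
\end{example}

\section{Tableaux and drift configurations}

\subsection{Arcs as boxes}
Draw Young diagrams in French notation. The {\bf shape} $\lambda$ of $w$ is the diagram whose northeast corners are the boxes $(i-r^w(i,j),\,j-r^w(i,j))$ for $(i,j)\in\Ess(w)$; it has $\operatorname{codim}X_w$ boxes \cite[Section~9]{Fulton}. Following \cite{LY}, let $B(v,w)$ be the smallest diagram containing the boxes $(i-r^v(i,j),\,j-r^v(i,j))$ for $(i,j)\in\Ess(w)$.

Identify an arc with the box in row $h$ and column $l$ if it joins the $l$-th opener from the left to the $h$-th closer from the right. The arcs of $\alpha$ then form a Young diagram, with larger arcs further southwest. Those covering $x$ form the rectangle with $i_x-r$ rows and $j_x-r$ columns, where $r=r^w(i_x,j_x)$. So this diagram contains $\lambda$, and it equals $\lambda$ because $\operatorname{codim}Y_\alpha=\operatorname{codim}X_w$. In particular, the corners of $\alpha$ are the gaps $x$ with $(i_x,j_x)\in\Ess(w)$. The same rectangles for $\beta$ show that its diagram contains $B(v,w)$.

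The corner box $[x,x+1]$ can slide $c(x)$ steps diagonally northeast within $B(v,w)$. It can go no further, since the next box would join an opener of $\beta$ after the gap $x$ to a closer before it.

Call $\pi:\lambda\to\mathbb Z_{\ge0}$ a {\bf displacement} if it weakly increases to the northeast and $\pi([x,x+1])\le c(x)$ at each corner. Given the first condition, the second says that every box $b$ stays in $B(v,w)$ when slid $\pi(b)$ steps.

\subsection{The two rules}
Let $b_h$ be the highest row that the last box of row $h$ can reach by sliding within $B(v,w)$. A semistandard tableau $T$ of shape $\lambda$ is {\bf flagged} if its entries in row $h$ are at most $b_h$. Taking $T=0$ outside $\lambda$, set
\[
{\rm depth}(T)=\sum_{(h,l)\in\lambda}\bigl(T(h,l)-\max\{T(h,l-1),\,1+T(h-1,l)\}\bigr).
\]

\begin{corollary}[{\cite[Theorem~1.7]{LY}}]\label{cor:tableaux}
$H_{v,w}(q)=\sum_T q^{{\rm depth}(T)}$, summed over the flagged tableaux.
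\end{corollary}
\begin{proof}
Flagged tableaux correspond to displacements by $T(h,l)=h+\pi(h,l)$. Take $\pi=0$ outside $\lambda$, and let $M$ contain the arc $(h,l)$ with multiplicity
\[
\pi(h,l)-\max\{\pi(h,l-1),\pi(h-1,l)\}.
\]
Then $|M|={\rm depth}(T)$. This is R.~Stanley's transfer map \cite{Stanley}. It is a bijection from weakly increasing functions to multisets: one recovers $\pi(b)$ as the largest size of a nest in $M$ whose arcs contain $b$. At a corner $x$ this value is $\nu_x(M)$. By (\ref{eqn:corner}), applied to the innermost arc of a nest, admissibility can be tested at the corners. So displacements correspond to admissible multisets, and Theorem~\ref{thm:H} applies.
\end{proof}

For $z=0,1,\dots$ in turn, call a box of $\lambda$ {\bf eligible} if its arm and leg have equal lengths and its hook contains no box declared special at an earlier stage. Declare the maximally northeast eligible boxes {\bf special}. A box belongs to the {\bf continent} of the most northeast special box weakly southwest of it, if there is one. A {\bf drift configuration} slides each continent diagonally northeast within $B(v,w)$, without overlaps, so that a special box weakly southwest of another remains so. Its {\bf weight} is the sum of the distances moved by the continents.

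\begin{corollary}[{\cite[Theorem~1.4(I),(II)]{LY}}]
$P_{v,w}(q)$ counts drift configurations by weight. If every box is instead treated as a special box with its own continent, the number of configurations is the multiplicity $H_{v,w}(1)$.
\end{corollary}
\begin{proof}
Let the height of a matched arc be the largest size of a chain of matched arcs strictly inside it. We claim that stage $z$ selects the matched arcs of height $z$. An arc with equal arm and leg has as many openers as closers. It therefore contains a matched arc at each of its ends, and these are the only matched arcs in its hook. By induction, it is eligible if and only if they have height at least $z$. So every eligible arc contains a matched arc of height $z$. The latter arcs are eligible and pairwise disjoint, which proves the claim.

Thus an arc lies in the continent of the smallest matched arc containing it. A labeling $d$ extends to a displacement that is constant on continents and zero outside them, and so gives a drift configuration.

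Conversely, the distances $d(m)$ in a drift configuration obey the bounds at the corners. Suppose $m'$ is a maximal matched arc strictly inside $m$, and $t=d(m)-d(m')>0$. Since $m$ remains weakly southwest of $m'$, the box $b$ lying $t$ diagonal steps southwest of $m'$ satisfies $m'\subsetneq b\subseteq m$. Then $b$ belongs to the continent of $m$ and lands on the same box as $m'$, a contradiction. So $d$ is a labeling, and Theorem~\ref{thm:LS} gives the first assertion.

If every box is special, the order condition on adjacent boxes forces the distances to increase weakly to the northeast. The configurations are then exactly the displacements, which Corollary~\ref{cor:tableaux} counts.
\end{proof}

Li and Yong also observe that drift configurations index the facets of a vertex decomposable ball or sphere. This is a direct application of \cite[Theorem~2.8]{KMY} that plays no part in (\ref{eqn:LY}), and we do not reprove it.

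\section{Concluding remarks}

For covexillary $w$, we have $P_{v,w}(q)=H_{v,w}(q)$ as soon as the coefficients of $q$ agree. Indeed, these coefficients count the corners of positive capacity and the arcs of positive capacity, respectively. If they agree, then every arc of positive capacity has the form $[x,x+1]$. A labeling and an admissible multiset then both amount to a choice of an integer between $0$ and $c(x)$ at each corner $x$.

The covexillary hypothesis enters the proof of Theorem~\ref{thm:main} only through Lemma~\ref{lemma:graph}, where it ensures that the subspaces $E_j\oplus E_{n-i}$, for $(i,j)\in\Ess(w)$, lie in one flag. Some hypothesis is needed, since the inequality in (\ref{eqn:LY}) fails for general $w$ \cite[Section~2.2]{LY}.

\begin{thebibliography}{KnuMilYon08x}
\bibitem[AIJK21]{AIJK} D.~Anderson, T.~Ikeda, M.~Jeon and R.~Kawago, \emph{The multiplicity of a singularity in a vexillary Schubert variety}, \textsf{arXiv:2112.07375}.
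\bibitem[Bri05]{Brion} M.~Brion, \emph{Lectures on the geometry of flag varieties}, in Topics in cohomological studies of algebraic varieties, Birkh\"auser, Basel, 2005, 33--85.
\bibitem[BruStr10]{BS} J.~Brundan and C.~Stroppel, \emph{Highest weight categories arising from Khovanov's diagram algebra II: Koszulity}, Transform. Groups {\bf 15} (2010), 1--45.
\bibitem[Ful92]{Fulton} W.~Fulton, \emph{Flags, Schubert polynomials, degeneracy loci, and determinantal formulas}, Duke Math. J. {\bf 65} (1992), 381--420.
\bibitem[KazLus80]{KL} D.~Kazhdan and G.~Lusztig, \emph{Schubert varieties and Poincar\'e duality}, Proc. Sympos. Pure Math. {\bf 36} (1980), 185--203.
\bibitem[KleRaj20]{KR} P.~Klein and J.~Rajchgot, \emph{Geometric vertex decomposition and liaison}, \textsf{arXiv:2005.14289}.
\bibitem[Knu08]{Knutson} A.~Knutson, \emph{Schubert patches degenerate to subword complexes}, Transform. Groups {\bf 13} (2008), 715--726.
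\bibitem[KnuMilYon08]{KMY} A.~Knutson, E.~Miller and A.~Yong, \emph{Tableau complexes}, Israel J. Math. {\bf 163} (2008), 317--343.
\bibitem[KosKum90]{KK} B.~Kostant and S.~Kumar, \emph{$T$-equivariant $K$-theory of generalized flag varieties}, J. Differential Geom. {\bf 32} (1990), 549--603.
\bibitem[Las95]{Lascoux} A.~Lascoux, \emph{Polyn\^omes de Kazhdan-Lusztig pour les vari\'et\'es de Schubert vexillaires}, C. R. Acad. Sci. Paris S\'er. I Math. {\bf 321} (1995), 667--670.
\bibitem[LasSch81]{LS} A.~Lascoux and M.-P.~Sch\"utzenberger, \emph{Polyn\^omes de Kazhdan \& Lusztig pour les grassmanniennes}, Ast\'erisque {\bf 87--88} (1981), 249--266.
\bibitem[LiYon11]{LY} L.~Li and A.~Yong, \emph{Kazhdan-Lusztig polynomials and drift configurations}, Algebra Number Theory {\bf 5} (2011), 595--626. Numbering as in \textsf{arXiv:1006.1887}.
\bibitem[LiYon12]{LY:degen} \bysame, \emph{Some degenerations of Kazhdan-Lusztig ideals and multiplicities of Schubert varieties}, Adv. Math. {\bf 229} (2012), 633--667.
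\bibitem[Ney21]{Neye} E.~Neye, \emph{A Gr\"obner basis for Schubert patch ideals}, \textsf{arXiv:2111.13778}.
\bibitem[RajRobWei23]{RRW} J.~Rajchgot, C.~Robichaux and A.~Weigandt, \emph{Castelnuovo-Mumford regularity of ladder determinantal varieties and patches of Grassmannian Schubert varieties}, J. Algebra {\bf 617} (2023), 160--191.
\bibitem[Sin22]{Singh} R.~Singh, \emph{Conormal varieties of covexillary Schubert varieties}, \textsf{arXiv:2203.14407}.
\bibitem[Sta86]{Stanley} R.~P.~Stanley, \emph{Two poset polytopes}, Discrete Comput. Geom. {\bf 1} (1986), 9--23.
\bibitem[Yon22]{Yong} A.~Yong, \emph{Castelnuovo-Mumford regularity and Schubert geometry}, \textsf{arXiv:2202.06362}.
\bibitem[Zel83]{Zelevinsky} A.~Zelevinsky, \emph{Small resolutions of singularities of Schubert varieties}, Funct. Anal. Appl. {\bf 17} (1983), 142--144.
\end{thebibliography}
\end{document}
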